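\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\III}{{\mathcal I}}
\newcommand{\EEE}{{\mathcal E}}
\newcommand{\FFF}{{\mathcal F}}
\newcommand{\HHH}{{\mathcal H}}
\newcommand{\KKK}{{\mathcal K}}
\newcommand{\MMM}{{\mathcal M}}
\newcommand{\NNN}{{\mathcal N}}
\newcommand{\TTT}{{\mathcal T}}
\newcommand{\FM}{{\mathfrak M}}
\newcommand{\CB}{{\mathbf C}}
\newcommand{\EB}{{\mathbf E}}
\newcommand{\JB}{{\mathbf J}}
\newcommand{\XB}{{\mathbf X}}
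\newcommand{\hB}{{\mathbf h}}
\newcommand{\sB}{{\mathbf s}}
\newcommand{\lra}{\longrightarrow}

\title[The Markushevich--Tikhomirov symplectic structure]
{The Markushevich--Tikhomirov symplectic structure via elliptic quintics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Markushevich and Tikhomirov found a symplectic structure on a
10-dimensional moduli space of sheaves supported on the hyperplane
sections of a cubic fourfold. We give a short proof of their theorem,
including the Lagrangian fibration and the comparison with the
Donagi--Markman form. A Leibniz rule identifies the Yoneda pairing with
the integral of a closed $(3,1)$-form over elliptic quintics. This also
recovers the closedness of the Yoneda form, due to Kuznetsov and
Markushevich, without Atiyah classes or derived categories.
\end{abstract}
\maketitle

\section*{Introduction}

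By a theorem of Mukai \cite{Muk}, the Yoneda pairing gives a
nondegenerate 2-form on any moduli space of simple sheaves on a K3
surface. Markushevich and Tikhomirov \cite{MT2} discovered a similar
phenomenon on a smooth complex cubic fourfold $Y$. Serre's construction
associates a rank 2 bundle $\EEE$ to each elliptic normal quintic $C$ in
a smooth hyperplane section $X$ of $Y$. Regarded as sheaves on $Y$, these
bundles form a moduli space $\FM$, with a support map
$p:\FM\to\check\PP^5$.

Their theorem says the following. The space $\FM$ is smooth of dimension
10. The lines $\Ext^2_Y(\EEE,\EEE)$ form a trivial bundle on it, and the
Yoneda pairing is a nondegenerate 2-form $\Lambda$ for which the fibers
of $p$ are Lagrangian. Locally over the base, and up to a section of
$p^*\Omega^2$, this form is the pullback of the Donagi--Markman form on
the relative intermediate Jacobian $\JB$. Finally, after adding a global
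section of $p^*\Omega^2$, it becomes closed and extends to a symplectic
form on a $\JB$-torsor containing $\FM$, associated to the form of
Donagi and Markman.

They conjectured that $\Lambda$ itself is closed. This was proved by
Kuznetsov and Markushevich \cite{KM}, whose argument is the simplest one
we know for the existence of the symplectic structure. It has three
steps. One builds a closed 2-form from the Atiyah class. One proves
Serre duality of K3 type, by means of the linkage class, in a
subcategory of the derived category of $Y$. Then one connects the two by
showing that the linkage class factors through the Atiyah class. This
method applies to many other moduli spaces; see \cite{LPZ} for a
compactification of $\FM$ in the same framework. The forms on $\JB$ and
on its torsor were later reconstructed from algebraic cycles in
\cite{LSV} and \cite{V}.

We show that for $\FM$ none of this machinery is needed. A tangent
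vector $a$ to $\FM$ moves the supporting hyperplane, and so determines a
linear form $l_a$ on $X$. The Leibniz rule gives, after an
identification of the target, the formula
$$
a\circ b=l_ab-l_ba
$$
for the Yoneda product. The right hand side involves only multiplication
of extension classes by linear forms, so it passes directly through
Serre's construction. On the curve $C$, the same expression computes the
integral of the generator $\eta$ of $H^{3,1}(Y)$. Thus
$\Lambda=\int_C\eta$. This identity trivializes $\Ext^2$ and proves
closedness at the same time, and the comparison with $\JB$ becomes an
instance of Stokes' formula. We obtain the whole theorem for every
smooth $Y$, with no correction to $\Lambda$. No result of \cite{MT1},
\cite{MT2} or \cite{KM} is used. As in \cite{MT2}, the injectivity of the
Abel--Jacobi map \cite{IM} is quoted at the very end, only in order to
regard $\FM$ as a subset of the torsor.

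Several ingredients are borrowed. The linear resolution of $\EEE$ is in
Beauville's paper \cite{B}, and the duality we read off from it is an
explicit threefold version of the linkage argument of \cite{KM}.
Homotopies for the equation of a hypersurface are a standard tool, see
\cite{E}. The integration of $\eta$ over curves is due to Beauville and
Donagi \cite{BD} and to de Jong and Starr \cite{dJS}. Its expression
through normal bundles is in \cite{dJS}; compare \cite[Sect.~4]{MT2} and
\cite[Sect.~6]{KM}. For twisted cubics, such a form is descended to a
quotient of the Hilbert scheme in \cite{LLSvS}. That $\eta$ induces the
form on $\JB$ is shown in \cite{LSV}, and the use of closed period forms
in Section 4 comes from \cite{DM} and \cite{Ma}. The steps for which we
know no earlier source are the displayed formula and its transfer to the
curve (Proposition \ref{yoneda} and Lemma \ref{KS}).

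Section 1 computes the cohomology of the bundles, and Section 2 the
Yoneda product. Section 3 constructs the symplectic structure (Theorem
\ref{main}). Section 4 compares it with the one on $\JB$ (Theorem
\ref{compare}).

\section{Cohomology of the bundles}

Let $U\subset\check\PP^5$ be the set of hyperplanes $H$ for which
$X=Y\cap H$ is smooth. By a \emph{quintic} we mean a smooth connected
curve $C\subset Y$ of degree 5 and genus 1 which spans some $H\in U$.
Then $H^0(\OOO_X(1))=H^0(\OOO_C(1))$, and it is classical that the ideal
of $C$ in $H$ is generated by quadrics \cite{Hu}. Since
$\omega_X=\OOO_X(-2)$, Serre's construction gives a rank 2 bundle $\EEE$
on $X$ with trivial determinant, as the unique nonsplit extension
\begin{equation}\label{serre}
0\lra\OOO_X\xrightarrow{\ s\ }\EEE(1)\lra\III_{C/X}(2)\lra0 .
\end{equation}
We identify $\NNN=\NNN_{C/X}$ with $\EEE(1)|_C$ by means of $ds$, and put
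$\FFF=\mathcal{E}nd\,\EEE$. A sheaf is \emph{acyclic} if all its
cohomology, including $H^0$, vanishes.

\begin{lemma}\label{res}
The bundles $\EEE$, $\EEE(-1)$, $\EEE(-2)$ are acyclic,
$h^0(\EEE(1))=6$, and $H^i(\EEE(k))=0$ for $i,k>0$. There is an exact
sequence
\begin{equation}\label{four}
0\lra\EEE(-3)\lra\OOO_X(-2)^6\lra\OOO_X(-1)^6\lra\EEE\lra0 .
\end{equation}
\end{lemma}

\begin{proof}
The sheaves $\OOO_X(-1)$ and $\III_{C/X}(1)$ are acyclic, while
$\OOO_X(-2)$ and $\III_{C/X}$ have no $H^0$ or $H^1$. By (\ref{serre}),
$\EEE$ is acyclic and $\EEE(-1)$ has no $H^0$ or $H^1$. Serre duality
gives the rest of the first assertion. It follows that
$\chi(\EEE(k))=k(k+1)(k+2)$ and that $\EEE(1)$ is 0-regular in the sense
of Castelnuovo and Mumford. This gives the stated cohomology and shows
that $\EEE(1)$ is globally generated.

The kernel $\KKK$ of the evaluation map $\OOO_H^6\to\EEE(1)$ is a rank 6
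bundle on $H$ with $c_1=-6$. We have $H^1(\KKK)=0$, and
$H^i(\KKK(1-i))=H^{i-1}(\EEE(2-i))=0$ for $i=2,3,4$. So $\KKK(1)$ is
0-regular, hence globally generated. Having $c_1=0$, it is trivial. Now
restrict the resolution $0\to\OOO_H(-2)^6\to\OOO_H(-1)^6\to\EEE\to0$ to
$X$, and use $\mathcal{T}or_1^{\OOO_H}(\EEE,\OOO_X)=\EEE(-3)$.
\end{proof}

As $H^0(\EEE)=0$ and $\operatorname{Pic}X$ is generated by $\OOO_X(1)$,
the bundle $\EEE$ is stable. In particular $H^0(\FFF)=\CC$.

\begin{proposition}\label{duality}
(i) The bundles $\FFF$ and $\FFF(1)$ have no cohomology in degrees
$\geq2$. Moreover $h^1(\FFF)=5$, $h^1(\FFF(1))=1$, and
$H^0(\FFF(1))=H^0(\OOO_X(1))$.

(ii) Multiplication $H^0(\OOO_X(1))\times H^1(\FFF)\to H^1(\FFF(1))$ is a
perfect pairing.

(iii) For $k=0,1$ we have $H^1(\NNN(k))=0$ and an exact sequence
$$
H^0(\EEE(k+1))\lra H^0(\NNN(k))\xrightarrow{\ \delta\ }
H^1(\FFF(k))\lra0 .
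$$
\end{proposition}

\begin{proof}
Let $k=0$ or $1$, and tensor (\ref{four}) by
$\EEE^\vee(k)\simeq\EEE(k)$. The two middle terms become acyclic. Hence
the connecting maps and Serre duality give isomorphisms
\begin{equation}\label{dual}
H^i(\FFF(k))\xrightarrow{\ \epsilon\ }H^{i+2}(\FFF(k-3))
\simeq H^{1-i}(\FFF(1-k))^\vee .
\end{equation}
This proves the vanishing in (i), and shows that $h^1(\FFF(1))=1$ and
$h^0(\FFF(1))=h^1(\FFF)$.

The Koszul complex of $s$, tensored by $\EEE(k+1)$, reads
$$
0\lra\EEE(k-1)\lra\FFF(k)\xrightarrow{\xi\mapsto\xi s}\EEE(k+1)
\lra\NNN(k)\lra0 .
$$
Its first term is acyclic, so the other three give a long exact
cohomology sequence. This yields (iii). It also gives
$\chi(\FFF)=\chi(\EEE(1))-\deg\NNN=6-10$, so that
$h^0(\FFF(1))=h^1(\FFF)=5$, which completes (i).

For $i=1$ and $k=0$, (\ref{dual}) says that
$(l,\xi)\mapsto\tr(l\,\epsilon(\xi))\in H^3(\omega_X)$ is a perfect
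pairing on $H^0(\OOO_X(1))\times H^1(\FFF)$. Since
$l\,\epsilon(\xi)=\epsilon(l\xi)$, it factors through the multiplication
map to the line $H^1(\FFF(1))$. This proves (ii).
\end{proof}

\begin{corollary}\label{ext}
$\dim\Ext^1_Y(\EEE,\EEE)=10$ and $\dim\Ext^2_Y(\EEE,\EEE)=1$.
\end{corollary}

\begin{proof}
Since $\EEE$ is locally free on a divisor with normal bundle
$\OOO_X(1)$, the sheaf $\mathcal{E}xt^q_Y(\EEE,\EEE)$ is $\FFF(q)$ for
$q=0,1$, and zero otherwise. The local-to-global spectral sequence
therefore has only the terms $H^i(\FFF(q))$ with $0\leq i,q\leq1$.
\end{proof}

\section{The Yoneda pairing}

Fix an equation $h$ of $H$. Represent $a\in\Ext^1_Y(\EEE,\EEE)$ by an
extension $0\to\EEE\to\EEE_a\to\EEE\to0$. The map
$h:\EEE_a\to\EEE_a(1)$ factors through a map $\EEE\to\EEE(1)$, that is,
through a linear form $l_a\in H^0(\OOO_X(1))$. This form vanishes exactly
when $\EEE_a$ is an $\OOO_X$-module. Counting dimensions, we get an exact
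sequence
\begin{equation}\label{tangent}
0\lra H^1(\FFF)\lra\Ext^1_Y(\EEE,\EEE)\xrightarrow{a\mapsto l_a}
H^0(\OOO_X(1))\lra0 .
\end{equation}
In the same way, $H^1(\FFF(1))\subset\Ext^1_Y(\EEE,\EEE(1))$ is the space
of extensions killed by $h$. It contains $l_ab-l_ba$, on which $h$ acts
by $l_al_b-l_bl_a=0$.

\begin{proposition}\label{yoneda}
There is an isomorphism $\mu:\Ext^2_Y(\EEE,\EEE)\to H^1(\FFF(1))$ such
that
\begin{equation}\label{leibniz}
\mu(a\circ b)=l_ab-l_ba\qquad\text{for all }a,b\in\Ext^1_Y(\EEE,\EEE).
\end{equation}
The Yoneda pairing is skew-symmetric and nondegenerate, and $H^1(\FFF)$
is isotropic.
\end{proposition}

\begin{proof}
Let $(I,d)$ be an injective resolution of $\EEE$ on $Y$. As $h$ kills
$\EEE$, the map $h:I\to I(1)$ equals $d\sigma+\sigma d$ for some $\sigma$
of degree $-1$. Since $h$ commutes with all homomorphisms, the graded
commutator $-[\sigma,\,\cdot\,]$ anticommutes with $[d,\,\cdot\,]$. So it
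induces maps
$$
\mu:\Ext^i_Y(\EEE,\EEE)\lra\Ext^{i-1}_Y(\EEE,\EEE(1)),
$$
and the Leibniz rule gives $\mu(a\circ b)=\mu(a)\circ b-a\circ\mu(b)$
for $a$ of degree 1.

For a 1-cocycle $a$, the sheaf $\EEE_a$ is resolved by $I\oplus I$ with
differential
$\left(\begin{smallmatrix}d&a\\0&d\end{smallmatrix}\right)$. The graded
commutator of this differential with $\sigma\oplus\sigma$ is
$\left(\begin{smallmatrix}h&[\sigma,a]\\0&h\end{smallmatrix}\right)$,
which therefore acts as zero on $\EEE_a$. Hence $\mu(a)=l_a$, and
(\ref{leibniz}) follows.

Suppose that $l_ab=l_ba$ for all $b$. Taking $b\in H^1(\FFF)$, we get
$l_a=0$ from Proposition \ref{duality}(ii). Then $a\in H^1(\FFF)$ is
killed by every linear form, so $a=0$ for the same reason. Thus the
right hand side of (\ref{leibniz}) is a nondegenerate pairing with values
in the line $H^1(\FFF(1))$. In particular $\mu$ maps the line
$\Ext^2_Y(\EEE,\EEE)$ onto this line, and all the assertions follow.
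\end{proof}

\section{Symplectic structure on $\FM$}

Let $\HHH$ be the open subscheme of the Hilbert scheme of $Y$ that
parametrizes quintics. Its tangent space at $C$ is $T=H^0(\NNN_{C/Y})$.
Consider the sequence
$$
0\lra\NNN\lra\NNN_{C/Y}\xrightarrow{\ dh\ }\OOO_C(1)\lra0 ,
$$
and for $v\in T$ put $l_v=dh(v)\in H^0(\OOO_C(1))=H^0(\OOO_X(1))$. Since
$\NNN$ and $\OOO_C(1)$ have no $H^1$, the scheme $\HHH$ is smooth and the
map $v\mapsto l_v$ is surjective.

Over a small affine neighborhood $S$ of $C$ in $\HHH$, we have the
families $\CB\subset\XB\subset Y\times S$ of curves and of threefolds.
Let $\hB$ be an equation of $\XB$ extending $h$. As
$\det\NNN_{\CB/\XB}\simeq\OOO_\CB(2)$ and $H^2(\OOO_\XB(-2))=0$, Serre's
construction applies on $\XB$ (see \cite[Theorem 1.1]{A}). It extends
$(\EEE,s)$ to a bundle $\EB$ on $\XB$ with a section $\sB$ of $\EB(1)$
whose zero scheme is $\CB$. We thus obtain a morphism $\phi$ from $\HHH$
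to the moduli scheme $\MMM$ of stable sheaves on $Y$. By definition,
$\FM=\phi(\HHH)$.

For $v\in T$, let $\partial_v:\OOO_{Y\times S}\to\OOO_X$ be
differentiation along $v$ in the factor $S$, followed by restriction to
$X$. If a local function $f$ vanishes on $\CB$, then
\begin{equation}\label{normal}
(\partial_vf)|_C=-df(v),
\end{equation}
where on the right $d$ is taken along $Y$ and $v$ is viewed as a normal
field. In particular $\partial_v\hB=-l_v$.

The differential of $\phi$ is the Kodaira--Spencer map
$\kappa:T\to\Ext^1_Y(\EEE,\EEE)$. Explicitly, $\kappa(v)$ is the pushout
along $v$ of
\begin{equation}\label{jet}
0\lra T^\vee\otimes\EEE\lra\EB/\mathfrak m^2\EB\lra\EEE\lra0 ,
\end{equation}
where $\mathfrak m$ is the ideal of the point $C$ in $S$. As a sheaf over
the dual numbers $\CC[\varepsilon]$, this pushout is killed by
$h-\varepsilon l_v$. Hence $l_{\kappa(v)}=l_v$.

\begin{lemma}\label{KS}
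Let $k=0$ or $1$, and let $f_i\in H^0(\OOO_X(k))$ and $v_i\in T$ satisfy
$\sum f_il_{v_i}=0$. Then $w=\sum f_iv_i$ lies in $H^0(\NNN(k))$, and
$$
\sum f_i\,\kappa(v_i)=\pm\,\delta(w),
$$
with a sign that depends only on conventions.
\end{lemma}

\begin{proof}
The first assertion holds because $dh(w)=0$. The derivation
$D=\sum f_i\partial_{v_i}$ kills $\hB$, so it induces an $\OOO_Y$-linear
derivation $\OOO_\XB\to\OOO_X(k)$. Let $g_{\alpha\beta}$ be transition
matrices of $\EB(1)$. The matrices
$$
\begin{pmatrix}g_{\alpha\beta}&0\\
Dg_{\alpha\beta}&g_{\alpha\beta}\end{pmatrix}
$$
on $X$ define an extension of $\EEE(1)$ by $\EEE(k+1)$. Its class
$\xi\in H^1(\FFF(k))$ is given by the cocycle
$\xi_{\alpha\beta}=(Dg_{\alpha\beta})g_{\alpha\beta}^{-1}$. The formula
$t\mapsto(t_\alpha|_X,Dt_\alpha)$ is an $\OOO_Y$-linear map from $\EB(1)$
to this extension. It exhibits $\xi$ as the pushout of (\ref{jet}) along
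$\sum v_i\otimes f_i:T^\vee\otimes\EEE\to\EEE(k)$. Thus
$\xi=\sum f_i\kappa(v_i)$.

Now apply $D$ to the relation $\sB_\alpha=g_{\alpha\beta}\sB_\beta$:
$$
D\sB_\alpha-g_{\alpha\beta}D\sB_\beta=\xi_{\alpha\beta}\,s_\alpha .
$$
By (\ref{normal}), the $D\sB_\alpha$ are local lifts of $-w$ to
$\EEE(k+1)$. By the definition of the connecting map, this identity says
that $\xi=\pm\delta(w)$.
\end{proof}

\begin{proposition}\label{moduli}
The set $\FM$ is open in $\MMM$, and is smooth of dimension $10$. The map
$\phi:\HHH\to\FM$ is smooth with connected fibers. The support map
$p:\FM\to U$ is smooth and surjective, and $\ker dp=H^1(\FFF)$.
\end{proposition}

\begin{proof}
By Lemma \ref{KS} with $k=0$ and Proposition \ref{duality}(iii), $\kappa$
maps $H^0(\NNN)$ onto $H^1(\FFF)$. Since $v\mapsto l_v$ is surjective,
(\ref{tangent}) shows that $\kappa$ is surjective. Embed the analytic
germ of $\MMM$ at $\EEE$ in its Zariski tangent space $\CC^{10}$. Then
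$\phi$ becomes a submersion to $\CC^{10}$, so the germ is that of
$\CC^{10}$ itself. Hence $\MMM$ is smooth at $\EEE$, and $\phi$ is smooth
and open. The fiber $\phi^{-1}(\EEE)$ is the image of a Zariski open
subset of $\PP H^0(\EEE(1))$, so it is connected. Under the
identification $T_HU=H^0(\OOO_X(1))$ we have $dp(a)=l_a$, so $p$ is
smooth with the stated kernel.

It remains to find a quintic in each $X$; we repeat an argument from
\cite{MT2}. Take skew lines $\ell_1,\ell_2$ on a smooth hyperplane
section $\Sigma$ of $X$. A general $C'\in|-K_\Sigma+\ell_1+\ell_2|$ is a
smooth elliptic curve of degree 5 and self-intersection 5. Its normal
bundle in $X$ is an extension of two line bundles of degree 5, so the
Hilbert scheme of $X$ is smooth of dimension 10 at $C'$. The nearby
curves lying in a hyperplane of $H$ depend on at most $4+5$ parameters.
So some nearby curve spans $H$.
\end{proof}

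Let $\eta\in H^1(\TTT_Y(-3))\simeq H^1(\Omega^3_Y)$ be the class of the
extension
$$
0\lra\TTT_Y\lra\TTT_{\PP^5}|_Y\lra\OOO_Y(3)\lra0 .
$$
By Hodge theory we may represent it by a $d$-closed $(3,1)$-form, also
written $\eta$. Given a smooth proper family $Z$ of curves in $Y$ over a
complex manifold $S$, integrate along the fibers:
$$
\omega_Z=\int_{Z/S}\eta .
$$
This is a closed form of type $(2,0)$ on $S$, hence a holomorphic one.
We write $\omega$ for the form on $\HHH$ given by the universal quintic.

\begin{lemma}\label{integral}
For each quintic $C$ there is an isomorphism $\tau:H^1(\FFF(1))\to\CC$
such that $\omega(u,v)=\tau\delta(l_uv-l_vu)$ for all $u,v\in T$.
\end{lemma}

\begin{proof}
By the definition of integration along fibers, $\omega(u,v)$ is the
integral over $C$ of the image of $\eta$ under contraction with $u$ and
$v$, which is a map $\Omega^3_Y|_C\to\Omega^1_C$. In terms of
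$\TTT_Y(-3)$, this map is
$$
\TTT_Y(-3)|_C\lra\NNN_{C/Y}(-3)\xrightarrow{\wedge u\wedge v}
(\det\NNN_{C/Y})(-3)\simeq\Omega^1_C .
$$
The first arrow sends $\eta$ to the class of the normal bundle sequence
of $C\subset Y\subset\PP^5$. That sequence is the pushout of
\begin{equation}\label{nbs}
0\lra\NNN\lra\NNN_{C/H}\lra\OOO_C(3)\lra0
\end{equation}
along $\NNN\subset\NNN_{C/Y}$. Let $e\in H^1(\NNN(-3))$ be the class of
(\ref{nbs}). Contraction with $-dh$ identifies $\det\NNN_{C/Y}$ with
$(\det\NNN)(1)$, and for $n\in\NNN$ it takes $n\wedge u\wedge v$ to
$n\wedge(l_uv-l_vu)$. Therefore
$$
\omega(u,v)=\langle e,\ l_uv-l_vu\rangle ,
$$
where the bracket is the Serre duality pairing
$H^1(\NNN(-3))\times H^0(\NNN(1))\to\CC$ given by the wedge product,
suitably scaled. By Proposition \ref{duality}, it suffices to show that
$e\neq0$ and that $e$ is orthogonal to the image of $H^0(\EEE(2))$.

As $C$ is cut out by quadrics, $\NNN_{C/H}$ embeds in a sum of copies of
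$\OOO_C(2)$. So (\ref{nbs}) cannot split, and $e\neq0$. Next,
$\langle e,w\rangle=0$ if and only if the map
$\wedge\,w:\NNN\to\OOO_C(3)$ extends to $\NNN_{C/H}$. If $w=t|_C$ with
$t\in H^0(\EEE(2))$, this map is the differential of
$s\wedge t\in H^0(\III_{C/X}(3))$. Lifting $s\wedge t$ to a cubic form on
$H$ gives the required extension.
\end{proof}

The first sentence of this proof describes $\omega$ by a contraction in
coherent cohomology followed by the trace map of the family of curves.
So $\omega$ is an algebraic form.

The lines $\Ext^2_Y(\EEE,\EEE)$ are the fibers of a line bundle $\TTT^2$
on $\FM$. Indeed, the relative $\Ext^2$ of a local universal sheaf
commutes with base change, because $\FM$ is reduced and the dimension is
constant. These local bundles glue, because scalar automorphisms act
trivially on them.

\begin{theorem}\label{main}
The form $\omega$ is the pullback of an algebraic symplectic form
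$\Lambda$ on $\FM$. The bundle $\TTT^2$ has a trivialization in which the
Yoneda pairing equals $\Lambda$. The fibers of $p$ are Lagrangian.
\end{theorem}

\begin{proof}
By Proposition \ref{yoneda} and Lemma \ref{KS} with $k=1$,
$$
\mu(\kappa(u)\circ\kappa(v))=l_u\kappa(v)-l_v\kappa(u)
=\pm\,\delta(l_uv-l_vu).
$$
Lemma \ref{integral} now gives
\begin{equation}\label{key}
\omega(u,v)=\pm\,\tau\mu(\kappa(u)\circ\kappa(v)).
\end{equation}
As the Yoneda pairing is nondegenerate and $\kappa=d\phi$ is surjective,
the kernel of $\omega$ is exactly $\ker d\phi$. Since $\omega$ is closed
and the fibers of $\phi$ are connected, $\omega=\phi^*\Lambda$ for a
closed nondegenerate form $\Lambda$. It is algebraic because $\phi$ has
\'etale local sections.

By (\ref{key}), the two surjections of vector bundles
$\Lambda:\wedge^2\TTT_\FM\to\OOO_\FM$ and
$\circ:\wedge^2\TTT_\FM\to\TTT^2$ have the same kernel. So they differ by
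an isomorphism $\TTT^2\simeq\OOO_\FM$. Finally, $\ker dp=H^1(\FFF)$ is
isotropic of dimension 5.
\end{proof}

\section{Relation to the symplectic structure on $\JB$}

In this section we use the classical topology, and $\XB\to U$ is the
family of all smooth hyperplane sections. Recall that $H^{3,0}(X)=0$ and
$h^{2,1}(X)=5$. The relative intermediate Jacobian $\JB$ is the quotient
of the vector bundle $V$ with fibers $H^{2,1}(X)^\vee$ by the lattices
$H_3(X,\ZZ)$.

Let $S\to U$ be a holomorphic map from a manifold, and let $Z$ be an
integral combination of smooth proper families of curves in the
threefolds $X_s$, $s\in S$. We define $\omega_Z$ by linearity. If $Z$ has
degree zero, then $Z_s$ bounds a 3-chain $\Gamma_s$ in $X_s$. Integrating
closed forms of type $(3,0)+(2,1)$ over $\Gamma_s$ defines the
holomorphic Abel--Jacobi map $\nu_Z:S\to\JB$.

\begin{lemma}\label{stokes}
There is a closed holomorphic $2$-form $\Lambda_\JB$ on $\JB$ such that
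\begin{equation}\label{AJ}
\nu_Z^*\Lambda_\JB=\omega_Z
\end{equation}
for all $Z$ of degree zero. In local coordinates $t_1,\dots,t_5$ on $U$
it is $\sum dt_i\wedge dz_i$, where the $z_i$ are holomorphic functions
on $V$, linear on the fibers.
\end{lemma}

\begin{proof}
Since $\omega_X$ has no $H^0$ or $H^1$, we have
$H^1(\XB,\Omega^3_{\XB/U})=0$. By Dolbeault's theorem there is a smooth
$(3,0)$-form $\beta$ on $\XB$ such that $\eta-\bar\partial\beta$ is zero
as a $(0,1)$-form with values in $\Omega^3_{\XB/U}$. Since the fibers
have dimension 3, the $(4,0)$-form $\partial\beta$ also lies in the ideal
generated by the $dt_i$. So, locally over $U$,
$$
\tilde\eta:=\eta-d\beta=\sum dt_i\wedge\alpha_i
$$
with $\alpha_i$ of type $(3,0)+(2,1)$. The restrictions $\alpha_i|_X$ are
determined by this equation, and they are closed because
$d\tilde\eta=0$. Let $z_i$ be the function on $V$ given by evaluation on
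the class of $\alpha_i|_X$. The 1-form $\lambda=\sum z_i\,dt_i$ on $V$
does not depend on the coordinates.

Over a small ball in $S$, any chain bounding one $Z_s$ extends to a
smooth family $\Gamma$ of chains with boundary $Z$: trivialize the family
of threefolds differentiably, and add the chains swept out by $Z$ along
the radii. Let $\gamma:S\to V$ be the corresponding lift of $\nu_Z$, so
that $\gamma^*\lambda=\int_{\Gamma/S}\tilde\eta$. We have
$\int_{Z/S}\beta=0$ for reasons of type. Stokes' formula along the fibers
therefore gives
\begin{equation}\label{St}
\omega_Z=\int_{Z/S}\tilde\eta=-d\int_{\Gamma/S}\tilde\eta
=-d(\gamma^*\lambda).
\end{equation}

Apply this first to $Z=0$ and to a local section $\gamma$ of the lattice.
The $(1,0)$-form $\gamma^*\lambda$ is then closed, hence holomorphic.
Such sections span $V$, so the $z_i$ are holomorphic. Translation by
$\gamma$ changes $\lambda$ by the closed form $\gamma^*\lambda$, so
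$-d\lambda$ descends to a form $\Lambda_\JB$ on $\JB$. For general $Z$,
(\ref{St}) is now (\ref{AJ}).
\end{proof}

We recall the description of the Donagi--Markman form. By \cite{BD},
integration of the generator $\eta$ of $H^{3,1}(Y)$ over the universal
line $L$ gives the symplectic form $\omega_L$ on the variety $F(Y)$ of
lines. The surface $F(X)\subset F(Y)$ of lines in $X$ is Lagrangian. A
vector $t\in T_HU$ defines a normal field on $F(X)$, whose contraction
with $\omega_L$ is a holomorphic 1-form on $F(X)$. By \cite{CG}, the
Abel--Jacobi map identifies the Albanese variety of $F(X)$ with $J(X)$,
so this 1-form comes from a unique 1-form $\theta_t$ on $J(X)$. The
Donagi--Markman form \cite[Example 8.22]{DM} is the holomorphic 2-form on
$\JB$ which vanishes on the fibers and on the zero section, and whose
contraction with a lift of $t$ restricts to $\theta_t$ on $J(X)$. These
conditions determine it. Indeed, the difference of two such forms is a
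section of the pullback of $\Omega^2_U$, so it is constant along the
compact fibers, and it vanishes on the zero section.

\begin{corollary}\label{DM}
$\Lambda_\JB$ is the Donagi--Markman form.
\end{corollary}

\begin{proof}
The form $\sum dt_i\wedge dz_i$ vanishes on the fibers and on the zero
section. Locally over $U$, choose a family of lines $L_0$ in the fibers
of $\XB$, and let $S$ be the total space of the family of surfaces
$F(X)$. By (\ref{AJ}),
$\nu_{L-L_0}^*\Lambda_\JB=\omega_L-\omega_{L_0}$ on $S$, where the last
term comes from $U$. Contracting with a lift of $t$ and restricting to
$F(X)$ gives the remaining condition.
\end{proof}

By Proposition \ref{moduli}, we can cover $U$ by open sets $U_j$ over
which $\HHH$ has sections, that is, families of quintics $C_j$. Let
$\pi:\JB^c\to U$ be the $\JB$-torsor of 1-cycles of degree 5 modulo
Abel--Jacobi equivalence. It has charts
$\iota_j:\JB^c|_{U_j}\to\JB|_{U_j}$, given by subtracting $C_j$, with
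transition maps $\iota_j=\iota_k+\nu_{C_k-C_j}\circ\pi$. As in
\cite{MT2}, a 2-form on $\JB^c$ is called \emph{associated} to
$\Lambda_\JB$ if, in the trivialization given by any local section, it
differs from $\Lambda_\JB$ by the pullback of a form on the base.

The quintics in a fiber of $\phi$ are zero schemes of sections of one
bundle, so they are rationally equivalent. Hence $\EEE\mapsto[C]$ is a
holomorphic map $\Psi:\FM\to\JB^c$ over $U$. It is injective by the
theorem of Iliev and Markushevich: on any smooth cubic threefold, $\EEE$
is determined by the Abel--Jacobi class of $C$
(\cite[Theorem 3.2, Corollaries 3.3 and 5.1]{IM}; see also
\cite[Sect.~5]{B}).

\begin{theorem}\label{compare}
(a) Over $U_j$ we have
$\Lambda=(\iota_j\Psi)^*\Lambda_\JB+p^*\omega_{C_j}$.

(b) The map $\Psi$ is an open embedding, and $\Lambda$ extends to a
symplectic form $\Lambda_{\JB^c}$ on $\JB^c$. This form is associated to
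$\Lambda_\JB$, and the fibers of $\pi$ are Lagrangian for it.
\end{theorem}

\begin{proof}
After pulling back to $\HHH$, (a) is (\ref{AJ}) for the difference
between the universal quintic and $C_j$.

Since the $z_i$ are linear, translation by a local section $\nu$ of
$\JB$ adds to $\Lambda_\JB$ the pullback of $\nu^*\Lambda_\JB$. By
(\ref{AJ}), it follows that
$\iota_j^*\Lambda_\JB-\iota_k^*\Lambda_\JB
=\pi^*(\omega_{C_k}-\omega_{C_j})$. So the closed forms
$$
\iota_j^*\Lambda_\JB+\pi^*\omega_{C_j}
$$
glue to a form $\Lambda_{\JB^c}$. It vanishes on the fibers, and the same
rule for translations shows that it is associated to $\Lambda_\JB$. By
(a), $\Psi^*\Lambda_{\JB^c}=\Lambda$.

As $\Lambda$ is nondegenerate and both spaces have dimension 10, the map
$\Psi$ is \'etale, hence an open embedding. Moreover $\Lambda_{\JB^c}$ is
nondegenerate on its image, which meets every fiber of $\pi$. By the
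local expression, nondegeneracy at a point means that $z_1,\dots,z_5$ are
linearly independent on the corresponding fiber of $V$. It therefore
holds everywhere.
\end{proof}

\begin{remark}
Proposition \ref{moduli} and Theorem \ref{main} contain the statements
of \cite[Sect.~2]{MT2} on the smoothness of $\FM$ and on the Yoneda form.
Theorem \ref{compare}(a) is the comparison theorem of
\cite[Sect.~5]{MT2}, with the error term made explicit. Theorem
\ref{compare}(b) is the concluding existence theorem of that section,
with the Yoneda form itself as the symplectic structure. The extension
to nodal hyperplane sections, which is the subject of a closing remark
in \cite{MT2}, is not considered here.
\end{remark}

\end{document}
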